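\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{A short proof that percolation on the Sierpi\'nski carpet lattice
has a single critical probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent {\bf Abstract}\quad We give a short proof of the theorem of
Higuchi and Wu that bond percolation on the Sierpi\'nski carpet lattice has
a sharp and continuous transition, at the same point for the lattice, its
quadrant and its dual. A pigeonhole argument and an extremal argument replace
their Russo--Seymour--Welsh estimates and their branching construction.

\section{Introduction}

Let $G_0$ be the graph formed by the four sides of $[0,1]^2$. With
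$T=\{0,1,2\}^2\setminus\{(1,1)\}$, define subgraphs of $\Z^2$ by
$$
G_{n+1}=\bigcup_{u\in T}\,(G_n+3^nu),\qquad G=\bigcup_{n\ge0}G_n .
$$
The Sierpi\'nski carpet lattice $S$ is the union of $G$ and its mirror images
in the other three quadrants. Its planar dual is denoted by $S^*$. These are
the graphs $G^T$, $S^T$ and $S^{T*}$ of \cite{HW}.

Under $P_p$ the edges of $\Z^2$ are independently open with probability $p$
and closed otherwise. A dual edge has the state of the edge that it crosses.
For a graph $\mathcal G$, let $p_c(\mathcal G)$ be the infimum of those $p$
for which $\mathcal G$ has an infinite open cluster with positive probability.
The symbol $\leftrightarrow$ means connection by an open path, in $S$ unless
stated otherwise, and $|\cdot|$ is the Euclidean norm. Put
$$
\theta(p)=P_p[0\leftrightarrow\infty],\qquad
\tau_p(x,y)=P_p[x\leftrightarrow y].
$$
We reprove both theorems of Higuchi and Wu \cite{HW}. The first describes the
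two phases.

\begin{theorem}\label{thm1}
\begin{description}
\item{}{\rm (1)}\quad For $p>p_c(S)$, there is a.s.\ exactly one infinite open
cluster in $S$.
\item{}{\rm (2)}\quad For $p>p_c(G)$, we have $\inf_{x,y\in S}\tau_p(x,y)>0$.
\item{}{\rm (3)}\quad For $p<1-p_c(S^*)$, there are $C,c>0$ such that
$\tau_p(x,y)\le Ce^{-c|x-y|}$ for all $x,y\in S$.
\end{description}
\end{theorem}

\begin{remark}{\rm
For a class of symmetric carpets, Kumagai \cite{Kumagai} obtained uniqueness
of the critical probability from a hypothesis which compares crossings of
strips of widths one and two. The unconditional result for $S$ is due to
\cite{HW}, and we know of no other proof. That proof begins with RSW
estimates. It then joins two crossings around the corner of a hole by means
of a binary tree of corridors, a stochastic domination theorem and a
Galton--Watson process. It ends with Kesten's count of the pivotal edges on a
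lowest crossing. None of these steps is needed below.}
\end{remark}

The main theorem says that the three thresholds agree.

\begin{theorem}\label{thm2}
\begin{description}
\item{}{\rm (1)}\quad $p_c(S)=p_c(G)=1-p_c(S^*)$.
\item{}{\rm (2)}\quad $\theta(p_c(S))=0$, and $\theta$ is continuous at
$p_c(S)$.
\end{description}
\end{theorem}

We tile the plane with copies of $G_n$, and consider the set $D$ of
displacements between tiles which closed dual paths achieve with a probability
that does not tend to zero. If $D$ is infinite, there is no percolation
(Lemma \ref{infinite}). If $D$ is finite, a look at its largest element shows
that it contains only displacements between touching tiles (Lemma \ref{key}),
and this forces $p$ to be strictly supercritical.

This dichotomy is the new part of the proof. The other ingredients are
borrowed, although we prove them here. Lemma \ref{super} combines the scaling
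argument of \cite{ACCFR} with nested crossings, as in \cite{HW}. Joining dual
paths through holes, and iterating $x\mapsto 2x-x^2$ with a vanishing loss,
are both devices from \cite[Section 2]{HW}. Lemma \ref{decay} is the argument
of Duminil-Copin and Tassion \cite{DT}, made uniform in the starting vertex.

Besides planar duality, we use three classical facts
\cite[Chapter 2]{Grimmett}.
\begin{itemize}
\item {\it FKG inequality.} Two increasing events, or two decreasing events,
are positively correlated.
\item {\it BK inequality.} Let each of $A$ and $B$ be the event that some
member of a given family of finite paths is open. The probability that both
occur on edge-disjoint paths is at most $P_p[A]P_p[B]$. The same holds for
closed dual paths.
\item {\it Russo's formula.} If $A$ is increasing and depends on finitely many
edges, then $\frac{d}{dp}P_p[A]=\sum_eP_p[e\hbox{ is pivotal for }A]$.
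\end{itemize}

\section{Sponge crossings and dual connections}

Consider the periodic lattice
$$
L_n=\bigcup_{u\in\Z^2}(G_n+3^nu).
$$
It contains $S$ and agrees with $S$ in $[-3^n,3^n]^2$. We call the square
$3^n(u+[0,1]^2)$ the {\it $n$-cell $u$}. Its boundary is a circuit of $L_n$,
so every face of $L_n$ lies in exactly one $n$-cell. The $(n+1)$-cell $u$
consists of the $n$-cells in $3u+\{0,1,2\}^2$. The $n$-cells in $(1,1)+3\Z^2$
are called {\it $n$-holes}. Erasing their interiors turns $L_n$ into
$L_{n+1}$.

Let $s_n=s_n(p)$ be the probability that a row of three copies of $G_n$ has no
open lengthwise crossing, and put
$$
U=\{\,p\in[0,1]\ ;\ s_n(p)<1/49\hbox{ for some }n\,\}.
$$

\begin{lemma}\label{super}
Let $p\in U$.
\begin{description}
\item{}{\rm (1)}\quad $\inf_{x\in G}P_p[x\leftrightarrow\infty\hbox{ in }G]>0$.
\item{}{\rm (2)}\quad Almost surely, every bounded set is surrounded by an
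open circuit of $S$.
\end{description}
\end{lemma}

\noindent{\it Proof}.\quad A row of nine copies of $G_n$ is crossed lengthwise
if the copies 1--3, 3--5, 5--7 and 7--9 are crossed lengthwise and the copies
3, 5 and 7 are crossed transversally. So it fails to be crossed with
probability at most $7s_n$. A row of three copies of $G_{n+1}$ contains two
disjoint rows of nine copies of $G_n$. Hence $49s_{n+1}\le(49s_n)^2$, and
$\sum_ns_n<\infty$ for $p\in U$. Also $p>0$, so $s_n<1$ for all $n$.

(1) Given $x\in G$, choose $n$-cells $Q_n$ with
$x\in Q_0\subset Q_1\subset\cdots$ such that $G\cap Q_n$ is a copy of $G_n$.
Require that the four sides of $Q_0$ be open and that, for each $n\ge0$, the
four rows of three $n$-cells along the sides of $Q_{n+1}$ be crossed
lengthwise. By FKG this has probability at least
$p^4\prod_{n\ge0}(1-s_n)^4>0$.

The four crossings in $Q_n$ (the four sides, if $n=0$) form a connected set
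which crosses $Q_n$ in both directions. As $Q_n$ belongs to one of the four
rows in $Q_{n+1}$, this set meets the crossing of that row. Thus
$x\leftrightarrow\infty$ in $G$.

(2) The outermost $n$-cells of $[-3^{n+1},3^{n+1}]^2$ form four rows of six
copies of $G_n$ in $S$. With probability at least $1-28s_n$ all four are
crossed lengthwise, and then an open circuit surrounds
$(-2\cdot3^n,2\cdot3^n)^2$. Apply the Borel--Cantelli lemma.
\eop

For $u,v\in\Z^2$, write $u\sim_nv$ if a closed dual path of $L_n$, possibly of
length zero, joins a face in the $n$-cell $u$ to a face in the $n$-cell $v$.
At each step, such a path stays in its cell or moves to a cell sharing a side
with it. Define
$$
t_n(z)=P_p[0\sim_nz],\qquad
D=D(p)=\Bigl\{z\in\Z^2\ ;\ \limsup_{n\to\infty}t_n(z)>0\Bigr\}.
$$
Then $P_p[u\sim_nv]=t_n(v-u)$. The set $D$ contains $0$, and it is invariant
under exchanging the coordinates and changing their signs. We also put
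$$
\pi_p(R)=\sup_{x\in S}
P_p[\,x\leftrightarrow y\hbox{ for some $y$ with }|y-x|\ge R\,].
$$

\begin{lemma}\label{infinite}
If $D$ is infinite, then $\pi_p(R)\to0$ as $R\to\infty$.
\end{lemma}

\noindent{\it Proof}.\quad Let $E_n(u,v)$ be the event that $u\sim_nv$ by a
path which visits at most ten $n$-cells. Take $z\in D$ with
$|z_1|+|z_2|\ge9$. A dual path from the cell $0$ to the cell $z$ visits at
least ten cells, and two of the first ten are congruent modulo $3\Z^2$. There
are only finitely many possibilities for this pair. By translation invariance,
there are therefore $w\in3\Z^2$ with $3\le|w|\le9$, a constant $c>0$ and an
infinite set $N$ of integers such that
\begin{equation}\label{link}
P_p[E_n(0,w)]\ge c\qquad(n\in N).
\end{equation}
The same bound holds for the rotations $w^\perp,-w,-w^\perp$ of $w$ by right
angles.

Fix $x\in S$ and $n\in N$, and let $h$ be the $n$-hole in an $(n+1)$-cell
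containing $x$. The forty cells
$$
h+iw+jw^\perp,\qquad i,j\in\Z,\quad\max(|i|,|j|)=5,
$$
are $n$-holes, and their centres lie on the boundary of a square. List them in
cyclic order as $h_1,\dots,h_{40},h_{41}=h_1$. By (\ref{link}) and FKG, the
event $F_n=\bigcap_{k=1}^{40}E_n(h_k,h_{k+1})$ has probability at least
$c^{40}$.

In units of $3^n$, the point $x$ is within distance $3$ of the centre of the
square, and the boundary of the square is at distance between $15$ and $64$
from that centre. The cells visited by a path realizing $E_n(h_k,h_{k+1})$ lie
in the disc of radius $10$ about the centre of $h_k$. All forty discs are thus
contained in the annulus
$$
A_n=\{\,y\in\mathbb R^2\ ;\ 3^n<|y-x|<3^{n+4}\,\},
$$
and $F_n$ depends only on edges in $A_n$.

On $F_n$, prolong the $k$-th path inside the holes $h_k$ and $h_{k+1}$ to
their centres. Together the forty curves form a loop in $A_n$ which meets
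$L_{n+1}$, and hence $S$, only at midpoints of closed edges. Each curve can be
straightened within its disc, so the loop winds once around $x$, as the square
does. Hence no open path of $S$ leads from $x$ to distance $3^{n+4}$.

Choose $n_1<n_2<\cdots$ in $N$ with gaps at least $4$. The events $F_{n_j}$
are independent, so $\pi_p(3^{n_j+4})\le(1-c^{40})^j$.
\eop

The other case is the heart of the matter, and is treated in section 3.

\begin{lemma}\label{key}
If $p>0$ and $D$ is finite, then $D\subset\{-1,0,1\}^2$.
\end{lemma}

The two cases combine as follows.

\begin{lemma}\label{dichotomy}
If $p>0$ and $p\notin U$, then $\pi_p(R)\to0$ as $R\to\infty$.
\end{lemma}

\noindent{\it Proof}.\quad If the row of $n$-cells $(0,0),(1,0),(2,0)$ has no
open lengthwise crossing, then a closed dual path of $L_n$ crosses it from a
face just below it to a face just above it. Therefore, for every $n$,
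$$
\frac1{49}\le s_n\le\sum_{i,j=0}^2P_p[(i,-1)\sim_n(j,1)]
=\sum_{i,j=0}^2t_n(j-i,2).
$$
So $D$ contains a point with second coordinate $2$. By Lemma \ref{key} it is
infinite, and Lemma \ref{infinite} applies.
\eop

\section{Extremal argument}

The idea behind Lemma \ref{key} is this. A displacement $z$ at level $n+1$ is
a displacement of about $3z$ at level $n$. When $D$ is finite, a dual path is
unlikely to use two holes, so it has to cover $3z$ in two steps from $D$. If
$z$ is extremal in $D$ and lies outside $\{-1,0,1\}^2$, there is at most one
way to do so, and both steps equal $z$. Thus $t_n(z)$ is essentially squared
at each level and tends to zero, which is absurd for $z\in D$.

\medskip
\noindent{\it Proof of Lemma \ref{key}}.\quad
{\it Step 1: two consequences of finiteness.} Let $w\in\Z^2$ and $k\ge1$. The
cells $h_j=(1,1)+3jw$ are $n$-holes, and each is a single face of $L_{n+1}$.
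So if $h_j\sim_nh_{j+1}$ for $0\le j<k$, then $0\sim_{n+1}kw$. By FKG,
$t_{n+1}(kw)\ge t_n(3w)^k$. Hence $3w\in D$ implies $kw\in D$ for all $k$.
Since $D$ is finite,
\begin{equation}\label{nomult}
D\cap3\Z^2=\{0\}.
\end{equation}

Next, let $B_n$ be the event that $u\sim_nv$ for some $u\in\{0,1,2\}^2+D$ and
some $v\notin u+D$. By stopping the path when it first leaves the cells of
$u+D$, we may take $v$ adjacent to $u+D$. This leaves a fixed finite set of
pairs $(u,v)$, each with $t_n(v-u)\to0$. Therefore
\begin{equation}\label{bad}
P_p[B_n]\to0.
\end{equation}

\medskip\noindent
{\it Step 2: the largest element.} Let $z=(z_1,z_2)$ be the lexicographically
largest element of $D$. By the symmetries of $D$, every $d\in D$ satisfies
\begin{equation}\label{max}
|d_1|,|d_2|\le z_1,\qquad\hbox{and}\qquad|d_2|\le z_2\ \hbox{ if }d_1=z_1.
\end{equation}
In particular $0\le z_2\le z_1$. We assume that $z_1\ge2$ and seek a
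contradiction.

Call a triple $(a,h,b)$ {\it admissible} if
$$
a\in\{0,1,2\}^2,\quad h\in(1,1)+3\Z^2,\quad b\in3z+\{0,1,2\}^2,
$$
and both $h-a$ and $b-h$ belong to $D$. For such a triple, (\ref{max}) gives
$$
3z_1-2\le b_1-a_1=(h_1-a_1)+(b_1-h_1)\le2z_1 .
$$
Hence $z_1=2$ and $(a_1,h_1,b_1)=(2,4,6)$. The second part of (\ref{max}) now
gives $|h_2-a_2|\le z_2$ and $|b_2-h_2|\le z_2$. There are three cases.
\begin{itemize}
\item If $z_2=0$, then $a_2=h_2=b_2=1$.
\item If $z_2=1$, the first inequality forces $h_2=1$ and the second forces
$h_2=4$. So no triple is admissible.
\item If $z_2=2$, then $(a_2,h_2,b_2)=(2,4,6)$, as for the first coordinate.
\end{itemize}
Thus there is at most one admissible triple, and it satisfies $h-a=b-h=z$.

Let $C_n$ be the event that, for this triple, $a\sim_nh$ and $h\sim_nb$ occur
on edge-disjoint paths. Put $C_n=\emptyset$ if there is no admissible triple.
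By BK,
\begin{equation}\label{square}
P_p[C_n]\le t_n(z)^2 .
\end{equation}

\medskip\noindent
{\it Step 3: cutting a path at the holes.} We claim that
\begin{equation}\label{incl}
\{0\sim_{n+1}z\}\subset B_n\cup C_n .
\end{equation}
Suppose that $0\sim_{n+1}z$ and that $B_n$ does not occur. Take a
self-avoiding closed dual path of $L_{n+1}$ from an $n$-cell
$a\in\{0,1,2\}^2$ to an $n$-cell $b\in3z+\{0,1,2\}^2$. Outside the interiors
of the $n$-holes, $L_n$ and $L_{n+1}$ coincide. Cutting the path at its visits
to $n$-holes therefore splits it into edge-disjoint closed dual paths of
$L_n$.

If it visited no $n$-hole, we would have $b-a\in D$, whereas
$b_1-a_1\ge3z_1-2>z_1$. So there is a first $n$-hole $h$ on the path, and
$h-a\in D$. In particular $h\in\{0,1,2\}^2+D$. If there were a next $n$-hole
$h'\ne h$, we would have $h'-h\in D$, contrary to (\ref{nomult}). So the rest
of the path gives $h\sim_nb$, and $b-h\in D$. Thus $(a,h,b)$ is admissible and
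$C_n$ occurs. This proves (\ref{incl}).

\medskip\noindent
{\it Step 4: iteration.} Put $x_n=1-t_n(z)$. We have $x_n>0$, since with
positive probability the whole boundary of the $n$-cell $0$ is open. The
events $B_n$ and $C_n$ are decreasing. By (\ref{incl}), FKG and
(\ref{square}),
$$
x_{n+1}\ge P_p[B_n^c]\,P_p[C_n^c]\ge(1-P_p[B_n])\,x_n(2-x_n).
$$
Fix $\lambda\in(\frac12,1)$. By (\ref{bad}), $x_{n+1}\ge\lambda x_n(2-x_n)$
for all large $n$. The map $x\mapsto\lambda x(2-x)$ is increasing on $[0,1]$,
and its iterates from any point of $(0,1]$ converge to the fixed point
$2-1/\lambda$. Hence $\liminf x_n\ge2-1/\lambda$. Letting $\lambda\uparrow1$
gives $t_n(z)\to0$, which contradicts $z\in D$.
\eop

\section{Coincidence of the critical probabilities}

It remains to pass from the decay in Lemma \ref{dichotomy} to exponential
decay at smaller parameters. Here we follow \cite{DT}, and the geometry of the
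carpet plays no role.

\begin{lemma}\label{decay}
If $p<q$ and $\pi_q(R)\to0$, then $\pi_p(R)$ decays exponentially in $R$.
\end{lemma}

\noindent{\it Proof}.\quad Fix $R>0$ with $\pi_q(R)\le(q-p)/4$. Given
$x\in S$, let
$$
V=\{y\in S\ ;\ |y-x|<R\},\qquad g(r)=P_r[x\leftrightarrow S\setminus V].
$$
By the mean value theorem, some $r\in(p,q)$ has $g'(r)\le1/4$. Also
$g(r)\le g(q)\le1/4$. For $x\in W\subset V$ put
$$
\varphi_r(W)=\sum_{yy'}P_r[x\leftrightarrow y\hbox{ in }W],
$$
where the sum is over the edges $yy'$ of $S$ with $y\in W$ and $y'\notin W$.

Let $\mathcal W$ be the set of vertices not connected to $S\setminus V$. The
event $\{\mathcal W=W\}$ is independent of the edges with both ends in $W$. On
this event, an edge $yy'$ as above is pivotal for
$\{x\leftrightarrow S\setminus V\}$ whenever $x\leftrightarrow y$ in $W$.
Russo's formula gives
$$
\frac14\ge g'(r)\ge\sum_{W\ni x}\varphi_r(W)P_r[\mathcal W=W]
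\ge(1-g(r))\min_{W\ni x}\varphi_r(W).
$$
So some $W$ satisfies $\varphi_p(W)\le\varphi_r(W)\le1/3$.

Let $\rho\ge0$. A self-avoiding open path from $x$ to distance at least
$\rho+R+1$ leaves $W$ for the first time by some edge $yy'$. It then
continues, on other edges, to distance at least $\rho$ from $y'$. By BK, such
a path exists with probability at most $\varphi_p(W)\pi_p(\rho)$. Since $x$
was arbitrary, $\pi_p(\rho+R+1)\le\pi_p(\rho)/3$.
\eop

\noindent{\it Proof of Theorems \ref{thm1} and \ref{thm2}}.\quad Each $s_n(p)$
is continuous and decreasing in $p$, with $s_n(0)=1$ and $s_n(1)=0$. Hence
$U=(p_0,1]$ for some $p_0<1$. By Lemma \ref{super} (1),
$$
p_0\ge p_c(G)\ge p_c(S)\ge p_c(\Z^2)>0 .
$$

\medskip\noindent
{\it At $p_0$.} Since $p_0\notin U$, Lemma \ref{dichotomy} gives
$\pi_{p_0}(R)\to0$. So a.s.\ $S$ has no infinite open cluster at $p_0$. This
proves that $p_c(S)=p_c(G)=p_0$ and that $\theta=0$ on $[0,p_0]$. As a
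decreasing limit of polynomials, $\theta$ is upper semicontinuous. It is
therefore continuous at $p_0$, which proves Theorem \ref{thm2} (2).

\medskip\noindent
{\it Above $p_0$.} Let $p>p_0$. Any two infinite open clusters meet a common
circuit from Lemma \ref{super} (2), so there is a.s.\ at most one. There is
a.s.\ at least one, by Lemma \ref{super} (1) and the zero-one law. By
uniqueness and FKG,
$$
\tau_p(x,y)\ge P_p[x\leftrightarrow\infty]\,P_p[y\leftrightarrow\infty],
$$
and this is bounded away from zero by Lemma \ref{super} (1) and symmetry. We
have proved Theorem \ref{thm1} (1) and (2). The same circuits exclude an
infinite closed dual cluster. The closed edges of $S^*$ form a percolation
with parameter $1-p$, so $1-p\le p_c(S^*)$.

\medskip\noindent
{\it Below $p_0$.} Let $p<p_0$. By Lemma \ref{decay} with $q=p_0$, the
function $\pi_p$ decays exponentially, and hence so does
$\tau_p(x,y)\le\pi_p(|x-y|)$. A vertex $x$ on an open circuit surrounding the
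origin is connected to a vertex at distance at least $|x|$ from $x$. Since
$\sum_{x\in S}\pi_p(|x|)<\infty$, there are a.s.\ only finitely many such
circuits.

If all closed dual clusters were finite, then every box would be surrounded by
an open circuit, found in the outer boundary of the union of the faces whose
clusters meet the box. So an infinite closed dual cluster exists a.s., and
$1-p\ge p_c(S^*)$.

\medskip
Letting $p$ tend to $p_0$ from both sides gives $p_c(S^*)=1-p_0$. This
completes the proof of Theorem \ref{thm2} (1) and of Theorem \ref{thm1} (3).
\eop

\end{document}
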